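\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{Curvature flow of planar networks for an arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the anisotropic curvature flow of planar networks with triple junctions has a short-time strong solution for every norm, including all crystalline ones, and that the solution need not be unique.
\end{abstract}

\tableofcontents

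\section{Introduction}

This paper is concerned with the motion by anisotropic curvature of a planar network, that is, of finitely many immersed curves joined at triple junctions. Given a norm $\varphi$ on $\R^2$ with dual norm $\varphi^\circ$, each curve moves by
\begin{equation}\label{flow}
u_t\cdot\nu=\varphi^\circ(\nu)\,\kappa_\varphi ,
\end{equation}
where $\nu$ is the unit normal and $\kappa_\varphi$ the anisotropic curvature. The ends of the network are fixed, and at each junction the Cahn--Hoffman vectors $N_i\in\partial\varphi^\circ(\nu_i)$ satisfy Herring's condition
\begin{equation}\label{herring}
N_1+N_2+N_3=0 .
\end{equation}
We prove that this problem has a solution for a short time, for every norm $\varphi$ and every initial network which satisfies \eqref{herring} and has square integrable anisotropic curvature.

In the Euclidean case, local existence goes back to Bronsard and Reitich \cite{BR}. Integral curvature estimates were introduced in \cite{MNT}, and a detailed theory is now available (see \cite{GMP,MNPS}). For smooth and elliptic anisotropies, Kr\"oner, Novaga and Pozzi \cite{KNP} proved existence and uniqueness for triods, up to a time at which a length vanishes or the $L^2$ norm of the curvature blows up. Several smooth anisotropies are allowed in \cite{BK}, and stability is studied in \cite{GNP}; see also \cite{Be} for the stationary problem.

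The crystalline case, in which the unit ball of $\varphi$ is a polygon, was formulated by Taylor \cite{Ta}. Bellettini, Chermisi and Novaga \cite{BCN} constructed the flow for classes of polygonal networks, and found that a new segment, or even a curved arc, may have to appear at a junction. Further results on polygonal networks are in \cite{BK,BKA}.

Much less is known for a general norm. Minimizing movements of anisotropic partitions exist \cite{BCK}, but they are not known to be networks or to satisfy \eqref{flow}--\eqref{herring}. To our knowledge, short-time existence has remained open for general norms, and also for general initial networks in the crystalline case. For a single closed curve it was proved by Chambolle and Novaga \cite{CN} in the embedded case, and by Mercier, Novaga and Pozzi \cite{MNP} in the immersed case.

Our aim is to settle the question for networks, and we do so with the idea of \cite{MNP}. There the norm and the curve are regularized, and the special form of the equation for $\kappa_\varphi$ gives a curvature bound that does not depend on the ellipticity of the norm. That bound comes from the maximum principle, which does not apply to $\kappa_\varphi$ at a junction. We estimate $\int\kappa_\varphi^2$ instead, as in \cite{MNT,KNP}. Each junction then contributes a term which is cubic in the curvature. For an elliptic norm this term is of lower order. When the unit ball has corners it has the same size as the dissipation, and everything depends on a numerical constant. The new point is Lemma~\ref{cubic}: Herring's condition gives the constant $3/4$, while any constant below $8/9$ would be enough.

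We also obtain global solutions near minimal networks. Moreover we show by an explicit example that uniqueness fails for some crystalline norms, in contrast with the case of one embedded curve \cite{BN}. All curves carry the same norm throughout the paper. The supremum of the curvature is controlled in $L^3$ in time, not uniformly, and we do not continue the flow through changes of topology.

\smallskip

Section~\ref{sec2} contains the definitions and the geometry of a junction. In Section~\ref{sec3} we approximate the initial network by smooth ones which satisfy Herring's condition exactly for the regularized norms. The uniform estimate is proved in Section~\ref{sec41}. In Section~\ref{sec42} we pass to the limit, obtain the main result (Theorem~\ref{main}), and give the example of non-uniqueness.

\section{Notation and preliminary results}\label{sec2}

We write $\xi^\perp$ for the anticlockwise rotation of $\xi\in\R^2$ by $\pi/2$, and $\xi\wedge\zeta=\xi^\perp\cdot\zeta$. A curve has unit tangent $\tau=(\sin\theta,-\cos\theta)$ and unit normal $\nu=\tau^\perp$.

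\subsection{Anisotropies}

An \emph{anisotropy} is a norm $\varphi$ on $\R^2$. Its \emph{Wulff shape} is $W_\varphi=\{\varphi\le1\}$, and $\varphi^\circ(\xi)=\max_{\zeta\in W_\varphi}\xi\cdot\zeta$. We fix $\Lambda\ge1$ such that
\[
\Lambda^{-1}|\xi|\le\varphi(\xi)\le\Lambda|\xi| .
\]
We call $\varphi$ \emph{smooth and elliptic} if $\varphi^2$ is of class $C^\infty$ with positive definite Hessian away from the origin. For every $\varphi$ and $\eps\in(0,1)$ there is a smooth and elliptic norm $\varphi_\eps$ with
\begin{equation}\label{phieps}
\varphi\le\varphi_\eps\le(1+\eps)\varphi
\end{equation}
(see \cite[Section 3]{MNP}). We fix such a family.

\begin{defi}
A pair $(X,N)\in\R^2\times\R^2$ is a \emph{frame} if $\varphi(N)=\varphi^\circ(X^\perp)=X\wedge N=1$.
\end{defi}

It is enough to check that $\varphi(N)\le1$, $\varphi^\circ(X^\perp)\le1$ and $X\wedge N=1$. For a frame we have $N\in\partial\varphi^\circ(X^\perp)$, and
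\begin{equation}\label{frame}
|X\wedge\xi|\le\varphi(\xi)\quad\text{for all }\xi\in\R^2,\qquad \Lambda^{-1}\le|X|,|N|\le\Lambda .
\end{equation}

\subsection{Admissible networks and triple junctions}

Let $G$ be a finite connected graph with $n$ edges, each identified with $[0,1]$. Its vertices have degree one (\emph{ends}) or three (\emph{junctions}), and loops are allowed. A \emph{network} is a continuous map $u:G\to\R^2$ which is Lipschitz on each edge. We set $d\sigma=\varphi^\circ(u_x^\perp)\,dx$, we let $L_j$ be the $\sigma$-length of the $j$-th curve, and $\cL=\sum_jL_j$. On a curve of positive length we put
\[
X=u_\sigma=\tau/\varphi^\circ(\nu).
\]
Unless otherwise stated, curves have constant speed, that is $u_x=L_jX$, and integrals are summed over all edges.

\begin{defi}
Let $u$ be a network with all $L_j>0$. A \emph{Cahn--Hoffman field} is a map $N$, of class $H^1$ on each edge, such that $(X,N)$ is a frame almost everywhere and \eqref{herring} holds at each junction. Its \emph{curvature} is $k=N\wedge N_\sigma$. The network is \emph{admissible} if it has a Cahn--Hoffman field, and \emph{$\varphi$-regular} if it has one which is Lipschitz on each edge.
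\end{defi}

Reversing a curve changes the signs of $X$, $N$ and $k$. In \eqref{herring}, and whenever we work at a vertex, the curves are oriented away from that vertex.

By \eqref{frame}, for almost every $x$ the function $y\mapsto X(x)\wedge N(y)$ is maximal at $y=x$. Hence $X\wedge N_\sigma=0$, that is,
\begin{equation}\label{Ns}
N_\sigma=-kX\quad\text{a.e.}
\end{equation}
The Cahn--Hoffman fields of $u$ form a closed convex subset of $H^1$, and $k$ depends linearly on $N$ by \eqref{Ns}. Therefore $\int k^2d\sigma$ has a minimum, and the minimizing $k$ is unique. As in \cite{BCN,MNP}, this $k$ is the \emph{anisotropic curvature} $\kappa_\varphi$. We set
\[
\cK(u)=\int\kappa_\varphi^2\,d\sigma,\qquad \cE(u)=\cK(u)+\sum_{j=1}^n\frac1{L_j}.
\]

At a junction, the points $\pm N_i$ are the vertices of an affine regular hexagon inscribed in $W_\varphi$. The next lemma says that the three curves point towards alternate sides of this hexagon. Indices are taken modulo $3$.

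\begin{lem}\label{junction}
Let $(X_i,N_i)$, $i=1,2,3$, be frames satisfying \eqref{herring}. Up to exchanging two indices, $D=N_{i+1}\wedge N_i$ is independent of $i$ and belongs to $[\frac12\Lambda^{-2},\Lambda^2]$. Moreover
\begin{equation}\label{q}
DX_i=N_{i+1}+q_iN_i,\qquad q_i:=N_{i+1}\wedge X_i\in[0,1].
\end{equation}
The vectors $X_i$ span $\R^2$, and in any relation $\sum s_iX_i=0$ the nonzero coefficients have the same sign.
\end{lem}

\begin{proof}
By \eqref{herring}, $D$ does not depend on $i$. If $D=0$, then $N_2=\pm N_1$ and $\varphi(N_3)\in\{0,2\}$, which is false. So we can assume $D>0$. The expression for $X_i$ follows from $X_i\wedge N_i=1$. By \eqref{frame} we have $q_i\le1$ and $1-q_i=-X_i\wedge N_{i+2}\le1$. Since also $DX_i=-N_{i+2}-(1-q_i)N_i$, the triangle inequality gives $D\varphi(X_i)\ge\max\{1-q_i,q_i\}\ge\frac12$. This and \eqref{frame} give the bounds on $D$.

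From \eqref{q} we compute $D\,X_{i+1}\wedge X_i=1-q_i(1-q_{i+1})\ge0$. If this number vanishes for some $i$, then $q_{i+1}=0$ and it equals $1$ for $i+1$. Hence the $X_i$ span the plane, and every relation is a multiple of $\sum_i(X_{i+2}\wedge X_{i+1})X_i=0$.
\end{proof}

In the following inequality $v$ plays the role of the velocity of the junction.

\begin{lem}\label{cubic}
In the setting of Lemma~\ref{junction}, let $v\in\R^2$ and write $v=k_iN_i+\lambda_iX_i$ for each $i$. Set
\[
\delta_i=\max\{1-q_i,\tfrac12\}\quad\text{if }k_i\ge0,\qquad \delta_i=\max\{q_i,\tfrac12\}\quad\text{if }k_i<0 .
\]
Then $\sum\lambda_i=0$, $\max|\lambda_i|\le D\sum|k_i|$, and
\begin{equation}\label{threequarters}
\sum_{i=1}^3\lambda_ik_i^2\le\frac34\,D\sum_{i=1}^3\frac{|k_i|^3}{\delta_i}.
\end{equation}
\end{lem}

\begin{proof}
We have $\lambda_i=v\wedge N_i$, so $\sum\lambda_i=0$, and by \eqref{q}
\[
k_i=X_i\wedge v=-(\lambda_{i+1}+q_i\lambda_i)/D .
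\]
Let $v\ne0$. After a cyclic permutation and a multiplication of $v$ by a positive number, we have $(\lambda_1,\lambda_2,\lambda_3)=\pm D(1,-s,s-1)$ with $s\in[0,1]$. Then $k_2=\pm y$ and $k_3=\mp z$, where
\[
y=1-s+q_2s\in[1-s,1],\qquad z=1-q_3(1-s)\in[s,1].
\]
Since $y+z\ge1$, the bound on $|\lambda_i|$ follows.

Consider the upper sign, and put $P=s(1-s)\le\frac14$. Then
\[
D^{-1}\sum\lambda_ik_i^2=k_1^2-sy^2-(1-s)z^2\le k_1^2-P .
\]
As $\delta_i\le1$, we also have $\sum|k_i|^3/\delta_i\ge|k_1|^3+(1-s)^3+s^3=|k_1|^3+1-3P$. Thus \eqref{threequarters} follows from
\[
k_1^2-\tfrac34|k_1|^3\le\tfrac{64}{243}<\tfrac7{16}\le\tfrac34-\tfrac54P .
\]

Consider the lower sign, so that $k_2\le0\le k_3$. Since $q_2\le y$ and $1-q_3\le z$, we have $|k_2|^3/\delta_2\ge g(y)$ and $|k_3|^3/\delta_3\ge g(z)$, where $g(y)=\min\{y^2,2y^3\}$. The term $\lambda_1k_1^2$ is nonpositive, so it suffices to prove
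\[
sy^2-\tfrac34g(y)\le\tfrac34g(z)-(1-s)z^2 .
\]
By the symmetry $(y,z,s)\mapsto(z,y,1-s)$ we may assume $s\ge\frac12$. Then $z\ge\frac12$, and the right-hand side equals $(s-\frac14)z^2\ge\frac12s^3$. If $y\le\frac12$, the left-hand side is $sy^2-\frac32y^3\le\frac{16}{243}s^3$. If $y\ge\frac12$, it is $(s-\frac34)y^2$. This is nonpositive for $s\le\frac34$, and at most $\frac14s\le\frac12s^3$ for $s\ge\frac34$.
\end{proof}

\subsection{$\varphi$-flows}

\begin{defi}\label{defflow}
A continuous map $u:G\times[0,T]\to\R^2$ with fixed ends is a \emph{$\varphi$-flow} if
\begin{itemize}
\item $u(t)$ is admissible for every $t$, and $\cE(u(t))$ and $\cL(u(t))$ are bounded;
\item $u$ has a weak time derivative, and $\int_0^T\|u_t\|_\infty^3\,dt<\infty$;
\item for almost every $t$, the network $u(t)$ has a Cahn--Hoffman field whose curvature satisfies $X\wedge u_t=k$ a.e.
\end{itemize}
\end{defi}

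By \eqref{Ns}, $u(t)$ is then $\varphi$-regular for almost every $t$. We now check that a $\varphi$-flow selects the minimal curvature, by the usual chain rule argument for convex functionals \cite{Br}.

\begin{prop}\label{gradflow}
If $u$ is a $\varphi$-flow, then $k=\kappa_\varphi$ for almost every $t$, so that \eqref{flow} holds almost everywhere. Moreover $\cL$ is absolutely continuous in time, and $\frac d{dt}\cL=-\cK$.
\end{prop}

\begin{proof}
Let $\tilde N$ be any Cahn--Hoffman field of $u(t)$, with curvature $\tilde k$. Let $w$ be a network with the same ends. We have $\cL(w)\ge\int w_x\wedge\tilde N\,dx$, with equality for $w=u(t)$. We integrate by parts, and the boundary terms cancel by \eqref{herring}. This gives
\begin{equation}\label{convex}
\cL(w)-\cL(u(t))\ge-\int(w-u(t))\wedge\tilde N_x\,dx=-\int\tilde k\;X\wedge(w-u(t))\,d\sigma .
\end{equation}
Taking $w=u(t')$, $\tilde k=\kappa_\varphi$, and exchanging $t$ and $t'$, we get $|\cL(u(t'))-\cL(u(t))|\le C\|u(t')-u(t)\|_{L^2}$. So $\cL$ is absolutely continuous. Letting $t'\to t$ from both sides in \eqref{convex}, we find for almost every $t$ that $\frac d{dt}\cL=-\int k\tilde k\,d\sigma$ for every $\tilde N$. Hence $\int k\tilde k\,d\sigma=\int k^2d\sigma$, and $k$ is minimal by the Cauchy--Schwarz inequality.
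\end{proof}

\section{Approximation of admissible networks}\label{sec3}

In \cite{MNP} a curve is regularized by rolling Wulff shapes along it. Here we also need to satisfy \eqref{herring} and to keep the curves attached to each other. We therefore approximate the Cahn--Hoffman field first, and recover the curves by integration. The first two steps use classical penalization arguments, in the spirit of Ekeland's principle and of Attouch's theorem on the convergence of subdifferentials. A subscript $\eps$ refers to the norm $\varphi_\eps$.

\begin{lem}\label{approx}
Let $u$ be admissible for $\varphi$. For small $\eps$ there are networks $u_\eps$, admissible for $\varphi_\eps$, whose curves are smooth and are straight near the vertices, such that
\[
u_\eps\to u\ \text{ uniformly},\qquad L_{j,\eps}\to L_j,\qquad\cE_\eps(u_\eps)\to\cE(u).
\]
\end{lem}

The ends of $u_\eps$ are allowed to differ from those of $u$.

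\begin{proof}
Let $N$ be a Cahn--Hoffman field of $u$ with curvature $\kappa_\varphi$.

\smallskip\noindent{\it Step 1: the junctions.}
Let $\mathbf N=(N_1,N_2,N_3)$ be the values of $N$ at a junction. We look for $Z_i\to N_i$ with $\sum Z_i=0$ and $\varphi_\eps(Z_i)=1$. Among the triples $\mathbf Z$ with zero sum, take a minimizer of
\[
\Big(\sum_i(\varphi_\eps(Z_i)-1)^2\Big)^{1/2}+\sqrt\eps\,|\mathbf Z-\mathbf N| .
\]
Comparison with $\mathbf N$ gives $|\mathbf Z-\mathbf N|\le\sqrt{3\eps}$. Suppose that the first term is nonzero along a sequence $\eps\to0$. Differentiating it, we find unit vectors $c\in\R^3$ such that
\[
\Big|\sum_ic_i\nabla\varphi_\eps(Z_i)\cdot Y_i\Big|\le\sqrt\eps\,|\mathbf Y|\qquad\text{whenever }\sum_iY_i=0 .
\]
Along a subsequence $c$ converges and $\nabla\varphi_\eps(Z_i)\to X_i^\perp$, where $(X_i,N_i)$ is a frame for $\varphi$. In the limit $c_1X_1=c_2X_2=c_3X_3$ with $c\ne0$. So the $X_i$ are parallel, against Lemma~\ref{junction}. Hence $\varphi_\eps(Z_i)=1$ for small $\eps$.

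\smallskip\noindent{\it Step 2: the field on one edge.}
Let $Z_\eps$ minimize
\[
\frac12\|Z-N\|_{H^1}^2+\int_0^1\big(\varphi_\eps(Z)-X\wedge Z\big)\,dx
\]
over $H^1((0,1);\R^2)$. By \eqref{phieps} and \eqref{frame}, the integrand is nonnegative, and it is at most $\eps$ for $Z=N$. Thus $\|Z_\eps-N\|^2_{H^1}\le2\eps$, and $Z_\eps$ does not vanish for small $\eps$. The Euler--Lagrange equation shows that $\nabla\varphi_\eps(Z_\eps)-X^\perp\to0$ in the dual of $H^1$. These functions are uniformly bounded, so
\begin{equation}\label{Z}
Z_\eps\to N\ \text{ in }H^1,\qquad\nabla\varphi_\eps(Z_\eps)\overset*\rightharpoonup X^\perp\ \text{ in }L^\infty .
\end{equation}

Suppose that $x=0$ is a junction. The value prescribed by Step 1 is $Z_\eps(0)+e_\eps$, with $e_\eps\to0$. If $e_\eps\ne0$, we add $e_\eps(1-x/|e_\eps|)_+$ to $Z_\eps$. This correction tends to zero in $H^1$ and its support shrinks to a point, so \eqref{Z} is preserved. We do the same at $x=1$. For fixed $\eps$, we then replace $Z_\eps$ by a smooth map with the same boundary values, which is constant near $0$ and $1$. If it is close enough to $Z_\eps$ in $H^1$, then \eqref{Z} still holds.

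Define $N_\eps=Z_\eps/\varphi_\eps(Z_\eps)$ and $X_\eps^\perp=\nabla\varphi_\eps(Z_\eps)$. Then $(X_\eps,N_\eps)$ is a smooth frame for $\varphi_\eps$, it satisfies \eqref{herring}, and
\begin{equation}\label{curvconv}
N_\eps\wedge N_{\eps,x}=\frac{Z_\eps\wedge Z_{\eps,x}}{\varphi_\eps(Z_\eps)^2}\longrightarrow N\wedge N_x\quad\text{in }L^2 .
\end{equation}

\smallskip\noindent{\it Step 3: closing the network.}
Let the $j$-th edge go from the vertex $j^-$ to the vertex $j^+$. We look for curves with $u^j_{\eps,x}=(L_j+\rho_j)X^j_\eps$, where the functions $\rho_j$ are smooth, and we move each vertex $\mathsf v$ by a vector $d_{\mathsf v}$. The curves fit together if and only if
\begin{equation}\label{close}
A_\eps(\rho,d):=\Big(\int_0^1\rho_jX_\eps^j\,dx-d_{j^+}+d_{j^-}\Big)_j=\Big(L_j\int_0^1(X^j-X^j_\eps)\,dx\Big)_j .
\end{equation}
Let $A$ be the linear map defined in the same way with $X$ in place of $X_\eps$. We claim that $A$ is onto $(\R^2)^n$.

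Otherwise there is a nonzero $(\zeta_j)$ orthogonal to its range. Then $\zeta_j\cdot X^j=0$ a.e., and the signed sum of the $\zeta_j$ at every vertex is zero. If $\zeta_j\ne0$, then $X^j$ is parallel to a fixed vector. It is in fact constant, since $X^j\wedge N=1$ and $N$ is continuous. So the curves with $\zeta_j\neq0$ are segments, and their vertices are junctions. Take a linear function $f$ which is nonconstant on each of these segments, and a vertex of one of them at which $f$ attains its maximum over their union. At this junction the condition on $\zeta$ reads $\sum s_iX_i=0$, with $s_i\ne0$ exactly when $\zeta_i\ne0$. (If $\zeta_i=0$, we take for $X_i$ any vector forming a frame with $N_i$.) The nonzero $s_i$ have the same sign by Lemma~\ref{junction}, and $f(X_i)<0$ for each of them. This contradiction proves the claim.

Restrict $A$ to a subspace of dimension $2n$ on which it is invertible. By \eqref{Z}, $A_\eps\to A$ on this subspace, and the right-hand side of \eqref{close} tends to zero. Hence \eqref{close} has solutions with $d\to0$ and $\rho\to0$ uniformly. The resulting networks converge uniformly to $u$, also after reparametrization with constant speed, and their lengths converge. Finally, by \eqref{curvconv},
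\[
\cK_\eps(u_\eps)=\sum_j\int_0^1\frac{(N_\eps\wedge N_{\eps,x})^2}{L_j+\rho_j}\,dx\longrightarrow\cK(u).\qedhere
\]
\end{proof}

\section{Existence of $\varphi$-flows}

\subsection{Smooth and elliptic anisotropies}\label{sec41}

In this section $\varphi$ is smooth and elliptic, so that $N=\nabla\varphi^\circ(\nu)$ and $k=\kappa_\varphi$. We allow arbitrary regular parametrizations, and we set
\[
\phi(\theta)=\varphi^\circ(\nu),\qquad\psi=\phi(\phi+\phi'')>0,\qquad a=\phi^2\psi .
\]
A smooth admissible network is \emph{compatible} if $k=0$ at the ends, and at each junction there is a vector $v$ with $k_i=X_i\wedge v$ for $i=1,2,3$. The networks of Lemma~\ref{approx} are compatible, with $v=0$, and so are the time slices of a smooth solution.

We begin with local existence, for a time which depends on the ellipticity. The argument is the standard one of \cite{BR,GMP,KNP}. We recall it because we need it for a general graph $G$.

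\begin{prop}\label{local}
For every $A>0$ there is $t_A>0$, depending also on $\varphi$ and $G$, with the following property. Every compatible network with $\cE+\cL\le A$ is the initial datum of a solution of \eqref{flow}--\eqref{herring} on $[0,t_A]$ with fixed ends, which is smooth for $t>0$ and has $u_t$ and $u_{xx}$ continuous up to $t=0$.
\end{prop}

\begin{proof}
We solve the system $u_t=b(u_x)u_{xx}$ with $b=\psi(\theta)/|u_x|^2$, whose normal component is \eqref{flow}. We write \eqref{herring} as $H(u_x)=0$, with $H$ smooth. Given an immersed datum $\bar u$ with $H(\bar u_x)=0$, consider the linear problem
\begin{equation}\label{linear}
w_t-b(\bar u_x)w_{xx}=f,\qquad DH(\bar u_x)w_x=g,\qquad w(0)=\bar u,
\end{equation}
where $w$ is continuous at the junctions and fixed at the ends. Here $DH(\bar u_x)w_x=-\sum_ic_i(w_{i,x}\cdot\nu_i)\tau_i$, with $c_i=(\phi+\phi'')(\theta_i)/|\bar u_{i,x}|>0$.

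The complementing condition is obvious at the ends. At a junction, let $\mu\ne0$ with $\operatorname{Re}\mu\ge0$. The decaying solutions of $\mu w_i=b_iw_i''$ on $(0,\infty)$ with a common value at $0$ are $w_i=\zeta e^{-\sqrt{\mu/b_i}\,x}$, $\zeta\in\mathbb C^2$. The remaining homogeneous boundary condition is equivalent to $\sum_ic_ib_i^{-1/2}(\zeta\cdot\nu_i)\nu_i=0$. It forces $\zeta=0$, because the $\nu_i$ span the plane by Lemma~\ref{junction}.

Solonnikov's theory \cite{So} therefore applies. If $\bar u\in W_4^{3/2}$, $f\in L^4$, $g\in W_4^{3/8}$ and $g(0)=DH(\bar u_x)\bar u_x$, then \eqref{linear} has a unique solution in $W_4^{2,1}$, bounded by the norms of the data. The same holds in $C^{2+\alpha,1+\alpha/2}$ for data in the corresponding H\"older spaces, provided $b(\bar u_x)\bar u_{xx}+f(0)$ is continuous at the junctions and zero at the ends.

Our problem is a fixed point of the map $u\mapsto w$ given by $f=(b(u_x)-b(\bar u_x))u_{xx}$ and $g=DH(\bar u_x)u_x-H(u_x)$. On bounded subsets of either space, $u_x-\bar u_x$ is bounded by a positive power of $t$, and $g-g(0)$ is quadratic in $u_x-\bar u_x$. So the map is a contraction for small times. In the Sobolev setting the existence time is bounded below on compact sets of immersed data in $W^{3/2}_4$. The implicit function theorem, applied to $u(x,\mu t)$ as a function of the parameter $\mu$, gives smoothness in $t$ for $t>0$, as in \cite{GMP}. Smoothness in $x$ then follows from the equation.

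Up to translations, the networks with $\cE+\cL\le A$, parametrized with constant speed, are bounded in $H^2$ and have $|u_x|$ bounded below. For a compatible network, we can prescribe the tangential part of $u_{xx}$ at the vertices by a reparametrization arbitrarily close to the identity in $H^2$. In this way we obtain $b(u_x)u_{xx}=v$ at the junctions and $u_{xx}=0$ at the ends. Since $H^2$ embeds compactly in $W_4^{3/2}$, the Sobolev theory gives $t_A$. The H\"older theory and uniqueness give the regularity at $t=0$.
\end{proof}

We write the velocity of a solution as $u_t=kN+\lambda X$, and we set $\cD=\int ak_\sigma^2\,d\sigma$. Equation \eqref{kt} below is, in divergence form, the identity behind \cite[Proposition 1]{MNP}: its zero order term does not involve the anisotropy.

\begin{lem}\label{evolution}
Along a smooth solution we have $X_\sigma=(k/a)N$, $\partial_t\,d\sigma=(\lambda_\sigma-k^2)\,d\sigma$, and
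\begin{align}
k_t&=(ak_\sigma)_\sigma+\lambda k_\sigma+k^3,\label{kt}\\
\frac d{dt}\cK&=-2\cD+\int k^4\,d\sigma+\sum_{\text{\rm junctions}}\ \sum_{i=1}^3\lambda_ik_i^2.\label{Kt}
\end{align}
\end{lem}

\begin{proof}
Since $X=\tau/\phi$ and $N=\phi\nu-\phi'\tau$, we have $dX/d\theta=N/\phi^2$ and $dN/d\theta=-\psi X$. If $\Theta$ is a primitive of $\psi$ evaluated at $\theta$, this reads
\[
dX=a^{-1}N\,d\Theta,\qquad dN=-X\,d\Theta .
\]
By \eqref{Ns} we get $\Theta_\sigma=k$, and then the formula for $X_\sigma$. Therefore
\[
\partial_\sigma u_t=(k_\sigma+\lambda k/a)N+(\lambda_\sigma-k^2)X .
\]
Write $u_x=JX$, so that $d\sigma=J\,dx$ and $\partial_\sigma u_t=X_t+(J_t/J)X$. Comparing the two expressions gives $J_t=(\lambda_\sigma-k^2)J$ and $\Theta_t=ak_\sigma+\lambda k$. Then $k_t=(\Theta_t)_\sigma-(\lambda_\sigma-k^2)k$, which is \eqref{kt}. On each curve it follows that
\[
\frac d{dt}\int k^2d\sigma=\int(k^4-2ak_\sigma^2)\,d\sigma+\big[2k\Theta_t-\lambda k^2\big]_{x=0}^{x=1}.
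\]
At an end we have $k=0$. A junction with velocity $v$ contributes $\sum_i(\lambda_ik_i^2-2k_i\Theta_{i,t})$. As in \cite{MNT,KNP}, the last terms cancel by \eqref{herring}:
\[
\sum_ik_i\Theta_{i,t}=\sum_i\Theta_{i,t}\,X_i\wedge v=-\sum_iN_{i,t}\wedge v=0.\qedhere
\]
\end{proof}

From now on $c$ and $C$ denote positive constants which depend only on $\Lambda$ and $n$. The coefficient $a$ has no upper or lower bound in terms of $\Lambda$. What we use instead is that $\int|k|/a\,d\sigma$ measures how much the tangent turns.

\begin{lem}\label{absorb}
At each time of a smooth solution,
\begin{equation}\label{two}
\|k\|_\infty^3\le C(\cD+\cE^3),\qquad\sum_{\text{\rm junctions}}\ \sum_{i=1}^3\lambda_ik_i^2\le\frac74\,\cD+C\cE^3 .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=1/200$ and $m=2\Lambda^4\cE/\eta$.

\smallskip\noindent{\it Step 1: arcs of large curvature.}
Let $\sigma_0$ be a point of the $j$-th curve with $|k(\sigma_0)|>m$. An arc of this curve on which $|k|\ge m$ has length at most $\cK/m^2\le1/(4\cE)\le L_j/4$. So, moving from $\sigma_0$ towards the farther endpoint, we reach a first point where $|k|=m$. Let $I$ be the arc that we have covered. On $I$ the curvature has constant sign, and by \eqref{Ns}
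\begin{equation}\label{osc}
|N-N(\sigma_0)|\le\Lambda\int_I|k|\,d\sigma\le\frac{\Lambda\cK}m\le\frac\eta{2\Lambda^3}.
\end{equation}
Put $\cD_I=\int_Iak_\sigma^2\,d\sigma$ and $R_I=\int_I|k|/a\,d\sigma$. Then
\[
|k(\sigma_0)|^{3/2}-m^{3/2}\le\tfrac32\int_I|k|^{1/2}|k_\sigma|\,d\sigma\le\tfrac32(R_I\cD_I)^{1/2},
\]
and therefore
\begin{equation}\label{trace}
|k(\sigma_0)|^3\le\tfrac94(1+\eta)R_I\cD_I+C\cE^3 .
\end{equation}

\smallskip\noindent{\it Step 2: the bound on $\|k\|_\infty$.}
Take a unit vector $\xi$ with $\xi\wedge N(\sigma_0)\ge1/\Lambda$. By \eqref{osc}, $\xi\wedge N\ge1/(2\Lambda)$ on $I$. Since $(\xi\wedge X)_\sigma=(k/a)\,\xi\wedge N$ and $|X|\le\Lambda$, we get $R_I\le4\Lambda^2$. The first inequality in \eqref{two} follows from \eqref{trace}.

\smallskip\noindent{\it Step 3: the junctions.}
We use the notation of Lemmas~\ref{junction} and~\ref{cubic} for the values at a junction. Suppose that $|k_i|>m$, and let $I$ be the arc of Step 1 which starts from the junction along the $i$-th curve. On $I$ consider the function $q=N_{i+1}\wedge X$, whose initial value is $q_i$. By \eqref{frame} we have $q\le1$. By \eqref{herring}, \eqref{frame} and \eqref{osc},
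\[
q=X\wedge N_i+X\wedge N_{i+2}\ge(1-\eta)-1=-\eta .
\]
Moreover $q_\sigma=(k/a)\,N_{i+1}\wedge N$, and $N_{i+1}\wedge N\ge(1-\eta)D$ by \eqref{osc} and the lower bound on $D$. If $k_i>0$, then $q$ increases along $I$, by at most $1-q_i$. If $k_i<0$, then $q$ decreases, by at most $q_i+\eta$. In both cases
\[
(1-\eta)DR_I\le\delta_i+\eta\le(1+2\eta)\delta_i .
\]
Inserting this in \eqref{trace}, we obtain
\[
\frac34\,D\,\frac{|k_i|^3}{\delta_i}\le\frac{27}{16}\,\frac{(1+\eta)(1+2\eta)}{1-\eta}\,\cD_I+C\cE^3\le\frac74\,\cD_I+C\cE^3 .
\]
If $|k_i|\le m$, the left-hand side is at most $C\cE^3$. The arcs $I$ do not overlap, since each covers at most a quarter of its curve. We conclude by summing and using \eqref{threequarters}.
\end{proof}

\begin{prop}\label{uniform}
Let $u_0$ be compatible and $\cE_0=\cE(u_0)$. There is a $\varphi$-flow starting from $u_0$ on $[0,T_0]$, with $T_0=c\,\cE_0^{-2}$, such that
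\begin{equation}\label{bounds}
\sup_{[0,T_0]}\cE\le2\cE_0,\qquad\int_0^{T_0}\Big(\|k\|_\infty^3+\|u_t\|_\infty^3+\sum_j|\dot L_j|^3\Big)\,dt\le C\cE_0 .
\end{equation}
\end{prop}

\begin{proof}
Consider first a smooth solution. By Lemma~\ref{cubic}, $|\lambda|\le C\|k\|_\infty$ at the vertices. Since $\dot L_j=[\lambda]_{x=0}^{x=1}-\int k^2d\sigma$ on the $j$-th curve, we get
\begin{equation}\label{Lt}
|\dot L_j|\le\cE+C\|k\|_\infty .
\end{equation}
Also $\dot\cL=-\cK$, because $\sum\lambda_i=0$ at each junction. From \eqref{Kt}, \eqref{Lt} and the second inequality in \eqref{two},
\[
\frac d{dt}\cE\le-\frac14\cD+\cE\|k\|_\infty^2+C\cE^2\|k\|_\infty+C\cE^3 .
\]
The first inequality in \eqref{two} and Young's inequality then give
\begin{equation}\label{ode}
\frac d{dt}\cE+c\|k\|_\infty^3\le C\cE^3 .
\end{equation}
Hence $\cE\le2\cE_0$ and $\int\|k\|_\infty^3dt\le C\cE_0$, as long as $t\le T_0=c\,\cE_0^{-2}$.

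We apply Proposition~\ref{local} with $A=2\cE_0+\cL(u_0)$ at the times $0,t_A,2t_A,\dots$ The function $\cE$ is continuous at these times and satisfies \eqref{ode} between them. So we reach $T_0$ in finitely many steps. Finally we reparametrize each curve with constant speed. Then $\lambda_\sigma=k^2+\dot L_j/L_j$ by Lemma~\ref{evolution}, so that $\|u_t\|_\infty\le C(\cE+\|k\|_\infty)$. Together with \eqref{Lt}, this completes the proof of \eqref{bounds}.
\end{proof}

\subsection{General anisotropies}\label{sec42}

We now drop all assumptions on the norm.

\begin{theo}\label{main}
Let $\varphi$ be any norm on $\R^2$, and let $u_0$ be an admissible network. There exists a $\varphi$-flow $u$ on $[0,T]$, with $T=c\,\cE(u_0)^{-2}$, such that $u(0)=u_0$ and
\[
\sup_{[0,T]}\cE(u(t))\le2\cE(u_0),\qquad\int_0^T\|\kappa_\varphi\|_\infty^3\,dt\le C\cE(u_0).
\]
The constants $c,C>0$ depend only on $\Lambda$ and on the number of curves.
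\end{theo}

\begin{proof}
We approximate $u_0$ by Lemma~\ref{approx}, and we let $u_\eps$ be the corresponding $\varphi_\eps$-flows of Proposition~\ref{uniform}. The norms $\varphi_\eps$ satisfy our standing assumption with $2\Lambda$ in place of $\Lambda$. Thus, for small $\eps$, the flows are defined on a common interval $[0,T]$ with $T=c\,\cE(u_0)^{-2}$, and they satisfy \eqref{bounds} there. We work on one edge and omit the index $j$.

The lengths $L_\eps$ are bounded above and away from zero. By \eqref{bounds}, $u_\eps$ and $L_\eps$ are equicontinuous. Along a subsequence, $u_\eps\to u$ and $L_\eps\to L$ uniformly, and $u_{\eps,t}\rightharpoonup u_t$ in $L^2$. The limit is continuous on $G$, has fixed ends and starts from $u_0$. By lower semicontinuity, $\int_0^T\|u_t\|_\infty^3dt\le C\cE(u_0)$. Moreover $X_\eps\overset*\rightharpoonup X:=u_x/L$, at each time and in space-time. By \eqref{phieps},
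\begin{equation}\label{onesided}
\varphi(N_\eps)\le1,\qquad\varphi^\circ(X_\eps^\perp)\le1+\eps,\qquad\varphi^\circ(X^\perp)\le1 .
\end{equation}

\smallskip\noindent{\it Step 1: every $u(t)$ is admissible.}
Fix $t$. Along a further subsequence, $N_\eps(t)$ converges uniformly and weakly in $H^1$ to a field $\hat N$, which satisfies \eqref{herring}. We can pass to the limit in $X_\eps\wedge N_\eps=1$. By \eqref{onesided}, $(X,\hat N)$ is a frame almost everywhere. So $u(t)$ is admissible and has constant speed $L(t)$. Since $N_\eps\wedge N_{\eps,x}\rightharpoonup\hat N\wedge\hat N_x$ in $L^2$, we also get $\cE(u(t))\le2\cE(u_0)$.

\smallskip\noindent{\it Step 2: the limit field.}
We have no compactness in time for $N_\eps$, and we only use weak limits. Along a subsequence, $N_\eps\rightharpoonup N$ in $L^2(0,T;H^1)$ and $k_\eps\rightharpoonup k$ in $L^2$. The linear condition \eqref{herring} and the inequality $\varphi(N)\le1$ pass to the limit. For every smooth $\chi$ with compact support in $(0,1)\times(0,T)$,
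\[
\iint\chi L_\eps\,dx\,dt=\iint\chi\,u_{\eps,x}\wedge N_\eps\,dx\,dt=-\iint u_\eps\wedge(\chi N_\eps)_x\,dx\,dt .
\]
As $u_\eps\to u$ uniformly, we obtain $L=u_x\wedge N$, that is $X\wedge N=1$. Hence $N(t)$ is a Cahn--Hoffman field of $u(t)$ for almost every $t$.

\smallskip\noindent{\it Step 3: the curvature.}
The functions $X_\eps\wedge N$ converge weakly to $X\wedge N=1$, and they are at most $1+\eps$ by \eqref{onesided}. Therefore they converge to $1$ strongly in $L^1$, and then in $L^2$, since they are bounded. By \eqref{Ns},
\[
N\wedge N_{\eps,x}=L_\eps k_\eps\,(X_\eps\wedge N).
\]
Letting $\eps\to0$ we find $N\wedge N_x=Lk$. So $k$ is the curvature of $N$.

\smallskip\noindent{\it Step 4: the equation.}
We have $u_{\eps,x}\wedge u_{\eps,t}=L_\eps k_\eps$. The left-hand side is a Jacobian:
\[
2\,u_{\eps,x}\wedge u_{\eps,t}=(u_\eps\wedge u_{\eps,t})_x-(u_\eps\wedge u_{\eps,x})_t .
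\]
It therefore converges to $u_x\wedge u_t$ in the sense of distributions, and $X\wedge u_t=k$ almost everywhere. Thus $u$ is a $\varphi$-flow. By Proposition~\ref{gradflow} we have $k=\kappa_\varphi$, and the bound on $\kappa_\varphi$ follows from the one on $u_t$.
\end{proof}

Restarting the flow at the times $t_{l+1}=t_l+c\,\cE(u(t_l))^{-2}$, we extend it to an interval $[0,T_*)$. If $T_*$ is finite, then $T_*-t_l\ge c\,\cE(u(t_l))^{-2}$, so that
\[
\limsup_{t\to T_*}\ \sqrt{T_*-t}\;\cE(u(t))\ge\sqrt c .
\]
Hence, along a sequence of times, either a length tends to zero or the $L^2$ norm of the curvature blows up. This extends the alternative of \cite{KNP} to every norm.

\begin{rem}\rm
If $u_0$ is injective, then so is $u(t)$ for small $t$, and we obtain a flow of planar partitions. Indeed, the minimizing Cahn--Hoffman fields are uniformly H\"older continuous in space. So $X\wedge N(x_0)\ge\frac12$ on arcs of a fixed length around any point $x_0$, and such arcs are graphs. Near a junction, the estimates on $q$ in Lemma~\ref{absorb} show that the three tangents stay close to alternate sides of the hexagon, so the curves lie in disjoint cones. Points which are far apart in $G$ remain distinct by continuity.
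\end{rem}

Near minimal networks the flow is global; for smooth anisotropies, compare \cite{GNP}. Suppose that $G$ has at least one end, fix the positions of the ends, and let $\cL_*$ be the minimum of $\cL$ among all networks with these ends.

\begin{cor}
Assume that no minimizer has a constant curve. For every $A>0$ there is $\delta>0$ such that each admissible $u_0$ with $\cK(u_0)\le A$ and $\cL(u_0)\le\cL_*+\delta$ is the initial datum of a $\varphi$-flow on $[0,\infty)$ with bounded $\cE$. Moreover $\cL(u(t))-\cL_*=O(1/t)$, and the uniform distance from $u(t)$ to the set of minimizers tends to zero.
\end{cor}

\begin{proof}
Networks with constant speed, bounded length and given ends are compact for uniform convergence, and each $L_j$ is lower semicontinuous. So there are $\delta_0,l_0>0$ such that $\cL\le\cL_*+\delta_0$ implies $L_j\ge l_0$ for all $j$. Let $t_0=c(A+n/l_0)^{-2}$ and $\delta<\min\{\delta_0,At_0/2\}$. The flow of Theorem~\ref{main} exists on $[0,t_0]$, and $\int_0^{t_0}\cK\,dt\le\delta$ by Proposition~\ref{gradflow}. Hence $\cK\le A$ at some time in $[t_0/2,t_0]$. We restart from that time and iterate.

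Taking a minimizer as $w$ in \eqref{convex}, we get $(\cL-\cL_*)^2\le M\cK=-M\dot\cL$, with $M$ independent of $t$. This gives the decay of the length, and the last claim follows by compactness.
\end{proof}

We finally show that uniqueness cannot be added to Theorem~\ref{main}, even for embedded polygonal networks.

\begin{prop}
Let $W_\varphi$ be the hexagon with vertices $(\pm3,0)$ and $(\pm2,\pm1)$. There is an embedded $\varphi$-regular triod, made of segments parallel to the sides of $W_\varphi$, from which uncountably many geometrically distinct $\varphi$-flows start.
\end{prop}

\begin{proof}
Here $\varphi^\circ(\xi)=\max\{3|\xi_1|,\,2|\xi_1|+|\xi_2|\}$. Let $r=\sqrt{1+t}$ for $t\in[0,1]$, and fix $\gamma\in[-1,1]$. We put the junction at $p=(\gamma(r-1),-r)$, and we take the three polygonal curves
\[
p\to(r,-r)\to(2,-2),\qquad p\to(-r,-r)\to(-2,-2),\qquad p\to(0,-1)\to(1,0).
\]
At $t=0$ this triod does not depend on $\gamma$. At a point $(y_1,y_2)$ of the horizontal parts of the first two curves we set, respectively,
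\[
N=\Big(\frac32+\frac{y_1}{2r},\,1\Big),\qquad N=\Big(\frac32-\frac{y_1}{2r},\,-1\Big).
\]
We extend these fields to the slanted parts by the constants $(2,1)$ and $(2,-1)$. On the third curve we set $N=(-3,0)$.

These fields are Lipschitz, and they satisfy \eqref{herring} wherever $p$ lies on the horizontal segment. The formula for $\varphi^\circ$ shows that $(X,N)$ is a frame; on the third curve this uses $|\gamma|\le1$. On the two horizontal parts we have $X=(\pm1,0)$, $k=\mp1/(2r)$ and $X\wedge u_t=\mp\dot r=k$. Every other segment stays on a fixed line and has $k=0$. The constant speed parametrizations are Lipschitz in space and time, so each $\gamma$ gives a $\varphi$-flow. For $t>0$, different values of $\gamma$ give different positions of the junction.
\end{proof}

In this example the junction slides along a facet without changing the length of the network. We do not know for which non-smooth norms the $\varphi$-flow is unique.

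\end{document}
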